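\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\DTC}{\mathrm{DTC}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bbE}{\mathsf{E}}
\newcommand{\bbP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{d_n}}
\newcommand{\fin}{\hfill$\lhd$}

\title{Dual total correlation and one sweep of the Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dual total correlation (`DTC') measures the dependence among $n$ random
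variables. Austin proved that a distribution with $\DTC=o(n)$ is a
low-information mixture of measures which are, on average, close to
products in a transportation metric.

We give a short proof of this theorem in its full generality. The mixture
comes from resampling each coordinate once, in order, given the current
values of the others. Two applications of the chain rule show that the
mutual information of this mixture equals the DTC, and that the average
total correlation of its terms is at most the DTC.

The same proof lowers the transportation error from order $(\DTC/n)^{1/3}$
to order $(\DTC/n)^{1/2}$, which is optimal.
\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a random tuple with distribution $\mu$. When its
entries take finitely many values, Watanabe's `total correlation'
\cite{Wat60} and Han's `dual total correlation' \cite{Han75} are
\[
\TC(\mu):=\sum_{i=1}^n\rmH(X_i)-\rmH(X)
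\qquad\text{and}\qquad
\DTC(\mu):=\rmH(X)-\sum_{i=1}^n\rmH(X_i\,|\,X_{<i},X_{>i}).
\]
Here $X_{<i}:=(X_1,\dots,X_{i-1})$ and $X_{>i}:=(X_{i+1},\dots,X_n)$. We
also write $\TC(X)$ and $\DTC(X)$ for these numbers. For general alphabets,
following \cite{Aus20}, we define
\begin{equation}\label{eq:DTC-general}
\DTC(\mu):=\sup_{q_1,\dots,q_n}\DTC\big(q_1(X_1),\dots,q_n(X_n)\big),
\end{equation}
where each $q_i$ runs over measurable maps with finite range.

Throughout the paper, $X_i$ takes values in a complete and separable metric
space $(K_i,d_{K_i})$ whose diameter is at most $1$. Points of
$K:=\prod_iK_i$, and Borel probability measures on $K$, are compared using
\[
d_n(x,x'):=\frac1n\sum_{i=1}^nd_{K_i}(x_i,x_i')
\qquad\text{and}\qquad
\dbar(\mu,\mu'):=\inf_\lambda\int d_n\,\rmd\lambda,
\]
the infimum being over couplings $\lambda$ of $\mu$ and $\mu'$. A mixture
$\mu=\int_L\mu_y\,\nu(\rmd y)$ determines a pair $(X,Y)$ in which $Y\sim\nu$
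and the law of $X$ given $Y=y$ is $\mu_y$. The `mutual information in the
mixture' is $\rmI(\nu,\mu_\bullet):=\rmI(X\,;\,Y)$.

Our purpose is to give a simpler proof of the main result of \cite{Aus20}.

\begin{thmA}[Austin]
Let $\delta>0$, and let $\mu$ be a probability measure on $K$ with
$\DTC(\mu)\le\delta^3n$. Then there are a mixture
$\mu=\int_L\mu_y\,\nu(\rmd y)$ and a measurable family $(\xi_y:y\in L)$ of
product measures on $K$ such that
\begin{enumerate}
\item[(a)] $\rmI(\nu,\mu_\bullet)\le\DTC(\mu)$, and
\item[(b)] $\int_L\dbar(\mu_y,\xi_y)\,\nu(\rmd y)<2\delta$.
\end{enumerate}
\end{thmA}

The argument gives the following stronger statement at no extra cost.

\begin{thmB}
Let $\mu$ be any probability measure on $K$, and let $\eps>0$. Then there
are a mixture $\mu=\int_L\mu_y\,\nu(\rmd y)$ with $L$ finite, and product
measures $\xi_y$ on $K$, such that
\begin{enumerate}
\item[(a)] $\rmI(\nu,\mu_\bullet)\le\DTC(\mu)$, and
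\item[(b)] $\displaystyle\int_L\dbar(\mu_y,\xi_y)\,\nu(\rmd y)
\le\sqrt{\frac{\DTC(\mu)}{2n}}+\eps$.
\end{enumerate}
If every $K_i$ is finite, then this also holds with $\eps=0$.
\end{thmB}

In particular, $\delta^3$ can be replaced by $\delta^2$ in Theorem A.
Example~\ref{ex:sharp} shows that the exponent $2$ cannot be lowered.

For finite alphabets the construction is as follows. Draw $Y$ from $\mu$,
and overwrite its coordinates from left to right, drawing each new entry
from its conditional distribution given the current values of the others.
The result $X$ again has law $\mu$, and $Y$ serves as the mixing parameter.
Section~\ref{sec:sweep} contains the short entropy calculation for this
pair, which is the only new step. Marton's inequality turns it into a
transportation estimate, and general alphabets are handled by rounding each
coordinate to a finite set.

\subsection*{Relation to previous work}

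The proof in \cite{Aus20} conditions on a small set $S$ of coordinates. It
finds $S$ by averaging a chain-rule formula for DTC over all orderings and
applying Markov's inequality. This is related to the `wringing' of Dueck
\cite{Due81} and to the pinning lemma of Montanari \cite{Mon08} and
Raghavendra and Tan \cite{RT12}. Since $X_S$ may carry too much information
about $X$, the mixture is then projected to the remaining coordinates,
estimated there using a `clumping rule' for DTC, and lifted back using
Radon--Nikodym derivatives. These steps draw on a theory of TC, DTC and
their conditional versions for general random variables, which occupies the
first part of that paper. The coordinates in $S$ add $|S|/n$ to the error,
and this accounts for the third power of $\delta$. Chen, Cong and Li
\cite{CCL25} have since revisited and refined the conditioning argument in
order to bound the number of rounds in parallel sampling.

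The present proof uses none of these steps, and takes from that general
theory only the definition \eqref{eq:DTC-general}. It shares with
\cite{Aus20} the final appeal to Marton's inequality \cite{Mar86,Mar96},
whose proof we recall below. Conditioning on coordinates does have a benefit
that we do not recover: for alphabets of size at most $k$, it gives a variant
of Theorem A with at most $k^{\DTC(\mu)/\delta^2}$ terms
\cite[Subsection 8.3]{Aus20}.

Our resampling procedure is one sweep of the systematic-scan Gibbs sampler
\cite{GG84}, and it is classical that it preserves $\mu$. Entropy has been
used to study this sampler, for instance in Lee's identities for a single
update \cite{Lee20} and in Blanca and Rafid's mixing bounds \cite{BR26}. We
need no assumption of mixing, or even of irreducibility. The sum subtracted
in the definition of DTC is the `erasure entropy' of Verd\'u and Weissman
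\cite{VW08}. Its appearance below as the conditional entropy of one sweep
may well have been noticed before, but I know of no earlier use of the sweep
to obtain a mixture of near-products.

Finally, the idea of decomposing a measure by conditioning on the output of
a well-chosen noisy channel is familiar. El Alaoui and Montanari \cite{EM22}
interpret pinning in this way, using an erasure channel, and recover a
decomposition of Eldan \cite{Eld20} using a Gaussian channel. Our channel is
built from $\mu$ itself.

\section{Background from information theory}

\subsection{Basic conventions}

Logarithms are natural. For finite-valued random variables we use the chain
rule, the fact that conditioning does not increase entropy, the
data-processing inequality, and Pinsker's inequality
\[
\|p-p'\|:=\max_A|p(A)-p'(A)|\le\sqrt{\rmD(p\,\|\,p')/2},
\]
where $\rmD$ is Kullback--Leibler divergence. All of these are in
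\cite[Chapters 2 and 11]{CT06}. For general $X$ and $Y$, the mutual
information $\rmI(X\,;\,Y)$ is the supremum of $\rmI(q(X)\,;\,r(Y))$ over
measurable maps $q$ and $r$ with finite range.

If $U=(U_1,\dots,U_n)$ and $Y$ are finite-valued, and $p_y$ is the law of
$U$ given $Y=y$, then we set
\begin{equation}\label{eq:cond-TC}
\TC(U\,|\,Y):=\sum_y\bbP(Y=y)\,\TC(p_y)
=\sum_{i=1}^n\rmH(U_i\,|\,Y)-\rmH(U\,|\,Y).
\end{equation}

\subsection{TC and product measures}

We need Marton's inequality \cite{Mar86,Mar96} only for finitely supported
measures. The proof below is hers.

\begin{prop}[Marton]\label{prop:Marton}
If $p$ is a finitely supported probability measure on $K$ with marginals
$p_1,\dots,p_n$, then
\[
\dbar(p,\,p_1\times\dots\times p_n)\le\sqrt{\TC(p)/2n}.
\]
\end{prop}

\begin{proof}
Generate pairs $(U_i,V_i)$ for $i=1,\dots,n$ in turn. Given the earlier
pairs, draw $(U_i,V_i)$ from a maximal coupling of $p_i$, for $V_i$, and the
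conditional law $p_i(\,\cdot\,|\,U_{<i})$ of the $i$th coordinate under $p$,
for $U_i$. Then $U\sim p$ and $V\sim p_1\times\dots\times p_n$. By the
inequalities of Pinsker and Jensen,
\[
\bbE\,d_{K_i}(U_i,V_i)\le\bbP(U_i\ne V_i)
=\bbE\,\|p_i(\,\cdot\,|\,U_{<i})-p_i\|
\le\sqrt{\rmI(U_i\,;\,U_{<i})/2}.
\]
Now average over $i$, using the concavity of the square root and the chain
rule in the form $\sum_i\rmI(U_i\,;\,U_{<i})=\TC(p)$.
\end{proof}

\section{DTC and resampling}\label{sec:sweep}

\begin{prop}\label{prop:sweep}
Any finite-valued tuple $U=(U_1,\dots,U_n)$ can be coupled with a
finite-valued random variable $Y$ so that
\[
\rmI(U\,;\,Y)=\DTC(U)\qquad\text{and}\qquad\TC(U\,|\,Y)\le\DTC(U).
\]
\end{prop}

\begin{proof}
Let $p$ be the law prescribed for $U$. We construct $Y$ first and $U$ from
it. Draw $Y=(Y_1,\dots,Y_n)$ from $p$. For $i=1,\dots,n$ in turn, given $Y$
and $U_{<i}$, draw $U_i$ from the conditional law of the $i$th coordinate
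under $p$ given that the other coordinates equal $(U_{<i},Y_{>i})$.

By induction,
\begin{equation}\label{eq:stationary}
(U_{<i},\,U_i,\,Y_{>i})\sim p\qquad\text{for every }i.
\end{equation}
Indeed, before step $i$ the tuple $(U_{<i},Y_i,Y_{>i})$ has law $p$. So
$(U_{<i},Y_{>i})$ is distributed as the corresponding marginal of $p$, and
step $i$ supplies the missing coordinate with the correct conditional law.
(This also shows that we almost surely condition on values of positive
probability.) Taking $i=n$ gives $U\sim p$.

Thus $(U_{<i},U_i,Y_{>i})$ has the same law as $(U_{<i},U_i,U_{>i})$. Also,
the rule for drawing $U_i$ looks only at $(U_{<i},Y_{>i})$. Therefore
\begin{alignat*}{2}
\rmH(U_i\,|\,U_{<i},Y)&=\rmH(U_i\,|\,U_{<i},Y_{>i})
  &&=\rmH(U_i\,|\,U_{<i},U_{>i}),\\
\rmH(U_i\,|\,Y)&\le\rmH(U_i\,|\,Y_{>i})
  &&=\rmH(U_i\,|\,U_{>i}).
\end{alignat*}
Sum each line over $i$. The chain rule, read from left to right in the first
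line and from right to left in the second, gives
\[
\rmH(U\,|\,Y)=\rmH(U)-\DTC(U)
\qquad\text{and}\qquad
\sum_{i=1}^n\rmH(U_i\,|\,Y)\le\rmH(U).
\]
The equality says that $\rmI(U\,;\,Y)=\DTC(U)$. Subtracting it from the
inequality gives $\TC(U\,|\,Y)\le\DTC(U)$.
\end{proof}

\section{DTC and mixtures of product measures}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Let $X\sim\mu$. For each $i$, choose a measurable map $q_i:K_i\to K_i$ with
finite range such that $\bbE\,d_{K_i}(X_i,q_i(X_i))\le\eps$. If $K_i$ is
finite, take the identity, which works even for $\eps=0$. Otherwise, send
each point to the nearest of the first $m$ terms of a dense sequence,
breaking ties by index. This works for large $m$ by bounded convergence.
Put $U_i:=q_i(X_i)$. By this choice and the definition of DTC,
\[
\bbE\,d_n(X,U)\le\eps\qquad\text{and}\qquad\DTC(U)\le\DTC(\mu).
\]

Couple $Y$ with $U$ as in Proposition~\ref{prop:sweep}, taking $Y$
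conditionally independent of $X$ given $U$. Let $\nu$ be the law of $Y$ and
let $L$ be its finite support. For $y\in L$, let $\mu_y$ and $p_y$ be the
laws of $X$ and $U$ given $Y=y$, and let $\xi_y$ be the product of the
marginals of $p_y$. Then $\mu=\int_L\mu_y\,\nu(\rmd y)$.

\emph{Part (a).} By data processing, every quantization of $X$ shares at
most $\rmI(U\,;\,Y)$ of information with $Y$. Hence
\[
\rmI(\nu,\mu_\bullet)=\rmI(X\,;\,Y)\le\rmI(U\,;\,Y)=\DTC(U)\le\DTC(\mu).
\]

\emph{Part (b).} Given $Y=y$, the pair $(X,U)$ is a coupling of $\mu_y$ and
$p_y$. So the triangle inequality and Proposition~\ref{prop:Marton} give
\[
\dbar(\mu_y,\xi_y)\le\bbE\big[d_n(X,U)\,\big|\,Y=y\big]+\sqrt{\TC(p_y)/2n}.
\]
Averaging over $y$, and using Jensen's inequality, \eqref{eq:cond-TC} and
Proposition~\ref{prop:sweep}, we obtain
\[
\int_L\dbar(\mu_y,\xi_y)\,\nu(\rmd y)
\le\eps+\sqrt{\frac{\TC(U\,|\,Y)}{2n}}
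\le\eps+\sqrt{\frac{\DTC(\mu)}{2n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem B with $\eps:=\delta$. If $\delta\le1$, then the bound in part
(b) is at most $\sqrt{\delta^3/2}+\delta<2\delta$. If $\delta>1$, then
$\dbar\le1<2\delta$ in any case.
\end{proof}

\subsection{Optimality of the exponent}

This subsection is not needed for the proofs above. It shows that part (b)
of Theorem B cannot be improved by more than a constant factor, even for
binary alphabets and arbitrarily small values of $\DTC(\mu)/n$.

\begin{ex}\label{ex:sharp}
Let $n$ be even, let $0<\rho\le1/4$, and give each $K_i:=\{-1,1\}$ the
discrete metric. Let $\mu$ be the law under which the pairs
$(X_1,X_2),\dots,(X_{n-1},X_n)$ are independent, each taking the value
$(s,t)$ with probability $(1+\rho st)/4$. Since $\log(1+u)\le u$,
\[
\DTC(\mu)=\frac n2\,\rmI(X_1\,;\,X_2)
=\frac n2\sum_{s,t}\frac{1+\rho st}{4}\log(1+\rho st)\le\frac{\rho^2n}{2}.
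\]
Consider any mixture representing $\mu$ with
$\rmI(\nu,\mu_\bullet)\le\DTC(\mu)$, and any measurable family of product
measures $\xi_y$. We claim that
\begin{equation}\label{eq:lower}
\Delta:=\int_L\dbar(\mu_y,\xi_y)\,\nu(\rmd y)\ge\frac{\rho}{16}
\ge\frac18\sqrt{\frac{\DTC(\mu)}{2n}}.
\end{equation}

Fix $y$. Let $a_i=a_i(y)$ and $b_i$ be the means of the $i$th coordinate
under $\mu_y$ and $\xi_y$, and let $e_i$ be the probability that the $i$th
coordinates disagree under an optimal coupling of these measures. Then
$|a_i-b_i|\le2e_i$. So, for $i\ne j$,
\[
\int x_ix_j\,\mu_y(\rmd x)\le b_ib_j+2(e_i+e_j)
\le\frac{a_i^2+a_j^2}{2}+4(e_i+e_j).
\]
Averaging over the $n/2$ correlated pairs and then over $y$ gives
\[
\rho\le\frac1n\sum_{i=1}^n\int_La_i^2\,\rmd\nu+8\Delta.
\]
Each $X_i$ is uniform, so Pinsker's inequality gives
$\int a_i^2\,\rmd\nu\le2\,\rmI(X_i\,;\,Y)$, where $Y$ is the mixing
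parameter. The coordinates with odd index are independent, so the sum of
$\rmI(X_i\,;\,Y)$ over odd $i$ is at most $\rmI(X\,;\,Y)$. The same holds
for even $i$. Therefore
\[
8\Delta\ge\rho-\frac4n\,\rmI(X\,;\,Y)\ge\rho-2\rho^2\ge\frac\rho2,
\]
which proves \eqref{eq:lower}.

Taking $\rho:=\delta^{\alpha/2}$ with $\delta$ small, we see that Theorem A
becomes false if $\delta^3$ is replaced by $\delta^\alpha$ with
$0<\alpha<2$.\fin
\end{ex}

\section{Directions for further research}

Proposition~\ref{prop:sweep} bounds the average TC of the terms in the
mixture. It would be useful to bound their average DTC as well. Define
$\DTC(U\,|\,Y)$ by averaging over $Y$, as in \eqref{eq:cond-TC}.

\begin{ques}
Is there an absolute constant $C$ such that every finite-valued tuple $U$
can be coupled with a finite-valued $Y$ satisfying
\[
\rmI(U\,;\,Y)+\TC(U\,|\,Y)+\DTC(U\,|\,Y)\le C\cdot\DTC(U)\,?
\]
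\end{ques}

By \cite[Proposition 8.1]{Aus20}, the left-hand side is never less than
$\DTC(U)$. A positive answer would therefore characterize DTC, up to a
constant factor, in terms of mixtures of near-products.

\end{document}
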